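# Sharp strain and gradient concentration between elastic cavities without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the sharp rate of strain concentration between two nearly touching traction-free cavities of arbitrary $C^{2,\gamma}$ shape, in any homogeneous anisotropic solid of dimension $n\ge3$. Only nondegenerate contact is assumed. For gap $\varepsilon$ the rate is $\varepsilon^{-\beta}|\log\varepsilon|^{\ell}$, where $\beta>0$ and the integer $\ell$ come from a shallow-shell system. Every outer displacement off a proper closed subspace attains this rate for all small gaps. In three dimensions, unless the cavities have the same curvature tensor, the displacement itself grows at this rate and the gradient is larger by exactly $\varepsilon^{-1/2}$. For two spheres of any radii in an isotropic solid, $\ell=0$ and $\beta$ is an explicit algebraic function of Poisson's ratio and the ratio of the radii.

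## 1. Introduction and main results

Let two traction-free cavities in an elastic body be separated by a small gap $\varepsilon$, and prescribe the displacement on the outer boundary. The behavior of the field in the ligament was posed as an open problem by Cardone, Nazarov, Sokołowski and Taskinen [CNST]. Li and Zhang [LZ, Theorem 1.1] recently found the sharp rate for a three-dimensional isotropic solid whose cavities are convex bodies of revolution, mirror images of each other, and $C^5$ near contact. In that setting the strain and the gradient have the same rate. Two spheres of different radii already fall outside their theorem.

Theorem 1.1 gives the sharp strain rate without symmetry, convexity, isotropy or extra smoothness. It also shows that the equality of the two rates is exceptional. When the curvatures differ, stretching forces the ligament to bend, the exponent changes, and the gradient acquires a further factor $\varepsilon^{-1/2}$.

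### 1.1. Background and motivation

For the scalar insulated problem in dimension $n\ge3$, Li and Yang [LY] showed that the factor $\varepsilon^{-1/2}$ in the estimate $|\nabla u|\le C\varepsilon^{-1/2}\|u\|_{L^\infty}$ can be improved. They left the corresponding question for systems open. Dong, Li and Yang found the optimal scalar exponent for balls [DLY1] and described it for general convex inclusions by an eigenvalue on $S^{n-2}$ [DLY2]; see also Li and Zhao [LZh]. That exponent depends only on the thickness of the gap.

In elasticity, the reflection in [LZ] separates a membrane equation from a bending equation. Li and Zhang note that a varying middle height couples the two. At quadratic contact this coupling has the same order as the principal terms. The limiting model is then a shallow shell of Marguerre type (see [CM]) whose thickness vanishes at one point. For earlier formal work on thin ligaments by Nazarov and Polyakova and by Syngellakis we refer to [LZ, Section 1.1].

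### 1.2. The cavity theorem

Write $x=(y,z)\in\mathbb R^m\times\mathbb R$, with $m=n-1\ge2$ and $r=|y|$. Let $\mathbf e$ be the vertical unit vector. Let $D_\pm\Subset\Omega$ be bounded $C^{2,\gamma}$ domains, $0<\gamma<1$, with $\overline{D_+}\cap\overline{D_-}=\{0\}$. Near the origin let $D_+=\{z>f_+(y)\}$ and $D_-=\{z<f_-(y)\}$, where
$$f_\pm(0)=0,\qquad \nabla f_\pm(0)=0,\qquad A_\pm=D^2f_\pm(0),\qquad A_+-A_->0 .$$
The matrix $M_\varepsilon$ is $\Omega$ with the closures of $D_\pm\pm\frac\varepsilon2\mathbf e$ removed. We assume that $M_0$ is connected. The neck of radius $R$ is
$$G_\varepsilon(R)=\{r<R,\ f_--\tfrac\varepsilon2<z<f_++\tfrac\varepsilon2\}.$$

Let $\mathbb C$ be a constant, self-adjoint, positive definite tensor on symmetric matrices, and let $e(u)$ be the symmetric gradient. The displacement $u_\varepsilon$ solves $\operatorname{div}(\mathbb Ce(u_\varepsilon))=0$ in $M_\varepsilon$, with zero traction on the cavities and $u_\varepsilon=\varphi$ on $\partial\Omega$. Put $\|\varphi\|=\|\varphi\|_{C^{2,\gamma}(\partial\Omega)}$.

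A linear change of $y$, with the dual change of the lateral components of $u$, replaces $\mathbb C$ by a tensor of the same kind. We may therefore normalize
$$A_+-A_-=2I,\qquad K=\tfrac12(A_++A_-).$$

Each symmetric $m\times m$ matrix $E$ has a unique symmetric $n\times n$ completion $\mathcal LE$ with $(\mathbb C\mathcal LE)\mathbf e=0$. The lateral block of $\mathbb C\mathcal LE$ is $\mathbb AE$, where $\mathbb A$ is the plane stress tensor. The *shell system* for a lateral field $V$ and a scalar $w$ is
$$\operatorname{div}(r^2\mathbb AE)=0,\qquad \tfrac1{12}\operatorname{div}\operatorname{div}(r^6\mathbb AD^2w)=r^2K:\mathbb AE,\qquad E=e(V)-wK. \tag{1.1}$$

Set $p=(n+1)/2$. We call $q$ an *index of logarithmic order $l$* if $\operatorname{Re}q>0$ and (1.1) has a complex solution in $B_1\setminus\{0\}$ with
$$(E,\,r^2D^2w)=r^{q-p}\sum_{k=0}^l(\log r)^k\,\Psi_k(y/r),\qquad \Psi_l\ne0. \tag{1.2}$$
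This is an eigenvalue problem on $S^{n-2}$. Section 3 shows that the indices have a least real part $q_*$, and that $0<q_*<p$. Let $\ell$ be the largest logarithmic order on the line $\operatorname{Re}q=q_*$, and put
$$\beta=\tfrac12(p-q_*)>0,\qquad H=\varepsilon+r^2 .$$

**Theorem 1.1 (Strain and gradient between arbitrary cavities).**

*(i) Upper bound.* For a fixed small $r_0$ and all small $\varepsilon>0$,
$$|e(u_\varepsilon)|+|u_\varepsilon|+H^{1/2}|\nabla u_\varepsilon|\le C\|\varphi\|\,H^{-\beta}|\log H|^\ell$$
in $G_\varepsilon(r_0)$, up to both faces. Elsewhere $|u_\varepsilon|+|\nabla u_\varepsilon|\le C\|\varphi\|$. The constant is independent of $\varepsilon$ and $\varphi$.

*(ii) Lower bound for the strain.* There is a bounded linear map $\mathfrak a$ from the outer data to a finite-dimensional space, nonzero on some polynomial, with the following property. If $\mathfrak a(\varphi)\neq0$, there are $c,C_*>0$ such that for every small gap
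$$\sup_{G_\varepsilon(C_*\sqrt\varepsilon)}|e(u_\varepsilon)|\ge c\,\varepsilon^{-\beta}|\log\varepsilon|^\ell .$$

*(iii) Lower bound for the displacement and gradient.* If $n=3$ and $K\ne0$, the same data give
$$\sup_{G_\varepsilon(C_*\sqrt\varepsilon)}|u_\varepsilon|\ge c\,\varepsilon^{-\beta}|\log\varepsilon|^\ell,\qquad \sup_{G_\varepsilon(C_*\sqrt\varepsilon)}|\nabla u_\varepsilon|\ge c\,\varepsilon^{-\beta-1/2}|\log\varepsilon|^\ell .$$

In case (iii), $\|\nabla u_\varepsilon\|_{L^\infty}$ is comparable to $\varepsilon^{-1/2}\|u_\varepsilon\|_{L^\infty}$. Thus the improvement of Li and Yang fails for the Lamé system, already for two unequal spheres.

### 1.3. Spheres of any radii and reflected necks

Let $n=3$, let the solid be isotropic with Poisson's ratio $\nu\in(-1,1/2)$, and let $A_\pm=a_\pm I$. A dilation normalizes the contact and gives $K=\tau I$, with $\tau=(a_++a_-)/(a_+-a_-)$. For balls of radii $R_\pm$,
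$$\tau=\frac{R_--R_+}{R_-+R_+}.$$

**Theorem 1.2 (The exponent at umbilic contact).** Let $q_2^2$ be the only root in $(0,4)$ of
$$\big(X^2-(14-2\nu)X+16+16\nu\big)\big(X^2-(22-6\nu)X+144-144\nu\big)=12(1-\nu^2)\tau^2X(16-X).$$
Put $q_0=2$ for $|\tau|\ge1$, and
$$q_0^2=6-4\nu-2\sqrt{(2-\nu)^2-3(1-\nu^2)\tau^2}\qquad\text{for }|\tau|<1,$$
with $q_0,q_2>0$. Then $\ell=0$ and $\beta=1-\frac12\min\{q_0,q_2\}$.

If $\nu\le1/5$, then $q_2<q_0$ for every $\tau\ne0$. If $\nu>1/5$, there is a unique $\tau_\nu\in(0,1)$ such that $q_0<q_2$ for $|\tau|<\tau_\nu$ and $q_2<q_0$ for $|\tau|>\tau_\nu$.

At $\tau=0$ this is the exponent of [LZ]. For $\nu=0.3$, equal spheres have strain and gradient exponent $0.408$, to three decimals. Spheres with radii in the ratio $3:1$ have strain exponent $0.349$ and gradient exponent $0.849$.

When $K=0$, the system (1.1) splits into an equation for $V$ and one for $w$. Define $(\beta_+,\ell_+)$ from the first and $(\beta_-,\ell_-)$ from the second as above, with $\beta_-=-\infty$ if the second has no index.

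**Theorem 1.3 (Reflected necks).** Let $n\ge3$. Suppose that $f_-=-f_+$ near the origin and that $\mathbb C$ is invariant under $z\mapsto-z$. Put
$$\Gamma(H)=H^{-\beta_+}|\log H|^{\ell_+}+H^{-\beta_--1/2}|\log H|^{\ell_-},$$
omitting the second term if $\beta_-+\frac12<\beta_+$. Then $|\nabla u_\varepsilon|\le C\|\varphi\|\Gamma(H)$ in $G_\varepsilon(r_0)$. For some polynomial $\varphi$ and every small gap, the supremum of $|\nabla u_\varepsilon|$ on $G_\varepsilon(C_*\sqrt\varepsilon)$ is at least $c\,\Gamma(\varepsilon)$.

In the isotropic umbilic case with $n=3$, [LZ, Proposition 6.4] states that every bending index has real part greater than $1+q_*$. Hence $\Gamma(H)=H^{-\beta}$, and Theorem 1.3 recovers the rate of [LZ] for $C^{2,\gamma}$ faces without rotational symmetry.

Two points are not settled here. We know no example with $\ell>0$, but cannot exclude one in general. Also, outside Theorems 1.1(iii) and 1.3 we obtain the sharp strain rate but only an upper bound for the gradient.

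### 1.4. Proof strategy

A Campanato iteration from the scale $\sqrt H$ down to the thickness $H$ bounds the strain pointwise and shows that it is nearly a shell strain. Kirchhoff–Love test fields then show that, on each dyadic neck, the strain is close to that of a solution of (1.1). The errors are summable over the scales. Dilation acts compactly on shell solutions, so a discrete argument of Levinson type gives the exact rate.

The system (1.1) does not lead to a self-adjoint eigenvalue problem in the physical variables. After Fourier transformation it does, for real $q$, and a count of negative directions proves $\beta>0$. For variational principles for other operator pencils, see [KMR].

We take from [LZ] the cutoff (2.4), the use of reciprocity and unique continuation to find a fixed load, and the uncoupled polynomials $P_j$ and $B_j$ of Section 6.

## 2. Local estimates on a thin layer

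### 2.1. The thickness scale

Put $\delta=\varepsilon+f_+-f_-$, $\bar f=\frac12(f_++f_-)$, $f_0=\frac12Ky\cdot y$ and $d=\sqrt\varepsilon+r$. Then
$$\delta=\varepsilon+r^2+O(r^{2+\gamma}),\qquad \bar f=f_0+O(r^{2+\gamma}),\qquad |\nabla f_\pm|\le Cr. \tag{2.1}$$
Thus $\delta$, $d^2$ and $H$ are comparable. For small $d$, the surface $z=f_0$ stays at distance at least $\delta/4$ from both faces.

We drop the subscript on $G_\varepsilon$ and write $G[A]$ for the part of the neck above $A\subset\mathbb R^m$. The root mean square of $g$ on a set $S$ is $[g]_S$. Primes denote lateral components, blocks and derivatives, and $a\odot b$ is the symmetric tensor product.

A *solution* is a weak solution with zero traction on the faces. We allow $\varepsilon=0$. In that case a solution is $H^1$ away from the origin, has finite strain energy, and is tested against fields that vanish near the origin.

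Rescale a column of radius $2\delta(y)$ by $\delta=\delta(y)$. Korn's inequality and the Schauder estimates for the traction problem [ADN] give a skew matrix $W$ with
$$\sup_{G[B_\delta(y)]}|\nabla u-W|+\delta\,|\nabla^2u(y,f_0(y))|\le C[e(u)]_{G[B_{2\delta}(y)]}. \tag{2.2}$$
We also use the identity
$$\partial_k\partial_lu_z=\partial_ke_{lz}+\partial_le_{kz}-\partial_ze_{kl}\qquad(k,l\le m). \tag{2.3}$$

A *Kirchhoff–Love field* has the form $(v(y)-z\nabla w(y),\,w(y))$. Rigid motions have this form. For a lateral cutoff $\chi$, put $\mathcal Q_\chi U=(\chi U'-zU_z\nabla\chi,\ \chi U_z)$. This operation preserves Kirchhoff–Love fields, and
$$|e(\mathcal Q_\chi U)-\chi e(U)|\le C|\nabla\chi|\big(|U'|+|z||\nabla U_z|\big)+C|z||D^2\chi||U_z|. \tag{2.4}$$

### 2.2. Pointwise approximation by a shell strain

Let $\mathcal P$ be the space of strains $\mathcal L(E_0-zB_0)$ with constant symmetric $E_0,B_0$. Each is the strain of a displacement $(E_0y-zB_0y,\ \frac12B_0y\cdot y)+g(z)$, which is a solution in every flat plate.

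**Lemma 2.1 (Flat plates).** Let $u$ be a solution in $B_\rho\times I$, where $I$ has length $h$. For small $\theta$ and $h\le\theta\rho$ there is $P\in\mathcal P$ with
$$[e(u)-P]_{B_{\theta\rho}\times I}\le C\theta\,[e(u)]_{B_\rho\times I}.$$

*Proof.* Take $\rho=1$, center $I$ at zero, and normalize $\|e(u)\|_{L^2}=1$. Apply Korn's inequality to $(u',hu_z)$ in the variables $(y,z/h)$. After a rigid motion is subtracted, $\|\nabla'u'\|_2+h\|\nabla'u_z\|_2\le C$. Korn's inequality and boundary regularity on columns of radius $h$ give $h\|\nabla^2u\|_{L^2(B_{3/4}\times I)}\le C$.

For $k\le m$, the field $U=\partial_ku$ is again a solution. On $B_{3/4}\times I$ it satisfies $\|U'\|_2+h\|U_z\|_2+h\|\nabla U\|_2\le C$. Test its equation with $\mathcal Q_{\zeta^4}U$, where $\zeta$ is a lateral cutoff. By (2.4), $\|\zeta^2e(U)\|_2\le C$. Repetition on nested balls and the Sobolev embedding in $y$ give
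$$\sup_{|y|\le1/2}\|\nabla'^{\,k}e(u)(y,\cdot)\|_{L^2(I)}\le C\qquad(k\le2). \tag{2.5}$$

Consider the section $y=0$, and put $\sigma=\mathbb Ce(u)$. The vector $\sigma\mathbf e$ vanishes on the faces, and its $z$ derivative is a sum of lateral derivatives of $\sigma$. Hence $\|\sigma\mathbf e\|_{L^2(I)}\le Ch$. Since $\partial_z\partial_k\partial_lu_z=\partial_k\partial_le_{zz}$, (2.3) and (2.5) place $\partial_ze'(u)$ within $C$ of a constant in $L^2(I)$. So $e'(u)$ is within $Ch$ of an affine function of $z$. Finally, $|e(u)-\mathcal Le'(u)|\le C|\sigma\mathbf e|$. Thus $e(u)(0,\cdot)$ is within $Ch$ of $\mathcal P$, and (2.5) with $k=1$ finishes the proof. ∎

Define the *trace pair* of a solution by
$$w(y)=u_z(y,f_0(y)),\qquad V(y)=u'(y,f_0(y))+w(y)\nabla f_0(y),$$
and put $E=e(V)-wK$.

**Proposition 2.2 (Approximation up to the faces).** There is a small $\kappa>0$ with the following property. Let $d=d(y_0)>0$ be small, and put $N=N(y_0)=[e(u)]_{G[B_{\kappa d}(y_0)]}$. For $2\delta\le\rho\le\kappa d$ there is $P_\rho\in\mathcal P$ with
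$$[e(u)-P_\rho]_{G[B_\rho(y_0)]}\le C(\rho/d)^{1/2}N. \tag{2.6}$$
On the closed section above $y_0$,
$$|e(u)|\le CN,\qquad \big|e(u)-\mathcal L\big(E-(z-f_0)D^2w\big)\big|\le Cd^{1/2}N. \tag{2.7}$$

*Proof.* All balls are centered at $y_0$. Let $N_\rho=[e(u)]_{G[B_\rho]}$, and let $\Phi_\rho$ be the distance from $e(u)$ to $\mathcal P$ in the same norm. Suppose first that $\rho$ exceeds a large multiple of $\delta$.

*Comparison with a plate.* Over $B_\rho$ the faces move by at most $C(\rho/d)\delta$. Hence $G[B_{\rho/2}]$ consists of a plate $B_{\rho/2}\times I$ and two slivers of that thickness. By (2.2), the $L^2$ norm of $e(u)$ on the slivers is at most $C(\rho/d)^{1/2}\|e(u)\|_{L^2(G[B_\rho])}$.

Let $\tilde u$ be the solution in the plate with the lateral values of $u$, and put $\psi=u-\tilde u$. Extend $\psi$ across each flat face by Nitsche's reflection [N]. With the face placed at $z=0$, the extension is
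$$\big(3\psi'(y,-z)-2\psi'(y,-2z),\ -3\psi_z(y,-z)+4\psi_z(y,-2z)\big).$$
It has zero lateral values, and its strain norm is controlled by that of $\psi$. Test the equation for $u$ with it, and the equation for $\tilde u$ with $\psi$. The energy of $\psi$ in the plate then equals minus the integral of $\mathbb Ce(u):e(\psi)$ over the slivers. Therefore $[e(\psi)]_{B_{\rho/2}\times I}\le C(\rho/d)^{1/2}N_\rho$.

*Iteration.* Apply Lemma 2.1 to $\tilde u$ minus the displacement of the best approximation in $\mathcal P$. The slivers contribute an error of the size just found. For $\theta\rho\ge C\delta$ we obtain
$$\Phi_{\theta\rho}\le C\theta\,\Phi_\rho+C_\theta(\rho/d)^{1/2}N_\rho .$$
Fix $\theta$ with $C\theta\le\theta^{3/4}$, and put $\rho_k=\theta^k\kappa d$. Successive best approximations differ by at most $C\Phi_{\rho_k}$. Hence
$$N_{\rho_k}\le CN+C\sum_{i\le k}\Phi_{\rho_i},\qquad \Phi_{\rho_k}\le C\theta^{3k/4}N+C\kappa^{1/2}\theta^{k/2}\max_{i<k}N_{\rho_i},$$
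with $C$ independent of $\kappa$. For small $\kappa$ it follows that $N_{\rho_k}\le CN$ and $\Phi_{\rho_k}\le C\theta^{k/2}N$. This proves (2.6), with $|P_\rho|\le CN$ on the column. Together with (2.2) it gives the first bound in (2.7).

*The trace pair.* Let $P=P_{2\delta}=\mathcal L(E_0-zB_0)$. Since $(\mathbb CP)\mathbf e=0$, its traction on the true faces is $O(dN)$ in the rescaled $C^\gamma$ norm. Schauder estimates give $|e(u)-P|\le Cd^{1/2}N$ on the section. At $z=f_0$ they also give $\delta|\nabla(e(u)-P)|\le Cd^{1/2}N$. With all quantities evaluated at $z=f_0$, the chain rule yields
$$E=e'(u)+\big(2(e_{kz})_{k\le m}+e_{zz}\nabla f_0\big)\odot\nabla f_0,$$
$$D^2w=D'^2u_z+2\nabla'e_{zz}\odot\nabla f_0+\partial_ze_{zz}\,\nabla f_0\otimes\nabla f_0+e_{zz}K .$$
By (2.3) and $|\nabla f_0|\le Cd$,
$$|E-E_0+f_0B_0|+\delta|D^2w-B_0|\le Cd^{1/2}N .$$
This proves the second bound in (2.7). ∎

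### 2.3. Removing the center of the neck

**Lemma 2.3 (Rigid modification and energy decay).** Let $s>0$ be small, $s\ge\sqrt\varepsilon$, and $A_s=\{s<r<2s\}$. Every field $U$ has a modification $U^s$ that is rigid for $r<s$, equals $U$ for $r>2s$, and satisfies
$$\|e(U^s)\|_{L^2(G[A_s])}\le C\|e(U)\|_{L^2(G[A_s])}.$$
If $U$ is a Kirchhoff–Love field, so is $U^s$. For $\varepsilon=0$, fields vanishing near the origin are dense in the energy norm. There is $\alpha_0>0$ such that every solution satisfies
$$\|e(u)\|_{L^2(G(s))}\le C(s/R)^{\alpha_0}\|e(u)\|_{L^2(G(R))}\qquad(\sqrt\varepsilon\le s\le R). \tag{2.8}$$

*Proof.* In the variables $(y/s,z/s^2)$ the sets $G[A_s]$ are connected and uniformly Lipschitz. In these variables the strain of $(U'/s,U_z)$ is bounded by $|e(U)|$. Korn's inequality gives a rigid motion $\varrho$ such that $W=U-\varrho$ satisfies
$$s^{-1}\|W'\|_2+\|W_z\|_2+s\|\nabla W_z\|_2\le C\|e(U)\|_2\quad\text{on }G[A_s].$$
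Let $\chi_s$ rise from $0$ to $1$ across $A_s$, and put $U^s=\varrho+\mathcal Q_{\chi_s}W$. The estimate follows from (2.4), since $|z|\le Cs^2$.

For $\varepsilon=0$, we have $e(U^s)\to e(U)$ in $L^2$ as $s\to0$. For a fixed rigid motion, (2.4) gives $\|e(\mathcal Q_{\chi_s}\varrho)\|_2\le Cs^{p-1}\to0$. These two facts prove density.

Finally, a solution has no more energy in $G(2s)$ than $u^s$. Its energy in $G(s)$ is therefore at most $C$ times its energy in $G[A_s]$. Widman's hole-filling iteration [W] gives (2.8). ∎

## 3. The shell model and its indices

### 3.1. Dilation of shell solutions

To a pair $(V,w)\in H^1_{\rm loc}\times H^2_{\rm loc}$ on a punctured ball we associate the Kirchhoff–Love field
$$U[V,w]=\big(V-w\nabla f_0-(z-f_0)\nabla w,\ w\big).$$
Its only nonzero strain block is $E-(z-f_0)D^2w$. The system (1.1) is the Euler–Lagrange system of the shell energy
$$\int\Big(r^2\mathbb AE:E+\tfrac1{12}r^6\mathbb AD^2w:D^2w\Big)\,dy .$$
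This energy is comparable to the strain energy of $U[V,w]$ on the *model neck* $|z-f_0|<r^2/2$. So Lemma 2.3 also applies to pairs and to finite-energy solutions of (1.1). A *test pair* is a smooth pair with compact support in the punctured ball.

Let $\mathcal H$ be the complex $L^2$ space of symmetric $n\times n$ matrix fields on $B_1\times(-\frac12,\frac12)$, and put
$$F[V,w](y,t)=r\,\mathcal L(E-tr^2D^2w),\qquad (T_sF)(y,t)=s^{m/2}F(sy,t),\qquad T=T_{1/2}.$$
Let $\mathcal S\subset\mathcal H$ consist of the fields $F[V,w]$ of finite-energy solutions of (1.1). It is closed, by Korn's inequality on annuli, and it is invariant under the contractions $T_s$, $0<s\le1$.

The operator $T$ is compact on $\mathcal S$. Indeed, (1.1) is elliptic with smooth coefficients away from the origin, which gives compactness on annuli. By (2.8), the energy near the origin is uniformly small.

The generalized eigenspace of a nonzero eigenvalue of $T$ is finite dimensional and invariant under every $T_s$. On it $T_s=s^{\mathcal A}$ for some matrix $\mathcal A$. The generalized eigenvectors of $\mathcal A$ with eigenvalue $q$ have the form (1.2), and $\operatorname{Re}q>0$ because $T_sF\to0$. Conversely, (1.2) gives a generalized eigenvector of $T$ with eigenvalue $2^{-q}$.

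Proposition 3.1 below provides an index. Hence $q_*>0$ and $\ell$ are well defined, and the spectral radius of $T$ on $\mathcal S$ is $\lambda=2^{-q_*}$.

Let $\Pi$ be the Riesz projection for the eigenvalues of modulus $\lambda$. On its range, $T=\lambda\Theta e^{\mathcal N}$. Here $\Theta$ is diagonalizable with unimodular eigenvalues, $\mathcal N$ commutes with $\Theta$, and $\mathcal N^\ell\ne0=\mathcal N^{\ell+1}$. With $\mathcal R=\mathcal N^\ell\Pi/\ell!\neq0$, we have on $\mathcal S$
$$T^k=\lambda^k\big(k^\ell\Theta^k\mathcal R+o(k^\ell)\big),\qquad \mathcal RT=\lambda\Theta\mathcal R,\qquad \sup_{k\in\mathbb Z}\|\Theta^k\|<\infty. \tag{3.1}$$
The range of $\mathcal R$ is spanned by solutions (1.2) with $l=0$ and $\operatorname{Re}q=q_*$.

### 3.2. A singular mode always exists

**Proposition 3.1 (A real index below $p$).** For every $\mathbb A$ and $K$ there is an index in $(p-2,p)$. If $K=0$, there is one with $w=0$.

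*Proof.* Let $a$ be an odd vector field and $b$ an even function of $\omega\in S^{m-1}$. Put
$$\mathsf E=\omega\odot a-bK,\qquad \mathsf B=b\,\omega\otimes\omega,\qquad \mu_k=k+p-2 .$$
Let $\mathsf E_k,\mathsf B_k$ be the components in spherical harmonics of degree $k$. Only even $k$ occur. With $L^2$ norms taken in the metric $\mathbb A$, define
$$\mathcal F_q(a,b)=\sum_k(\mu_k^2-q^2)\|\mathsf E_k\|^2+\frac1{12}\sum_k\ \prod_{j\in\{-2,0,2\}}\big((\mu_k+j)^2-q^2\big)\,\|\mathsf B_k\|^2 .$$
The fields $a$ and $b$ are smooth pointwise linear functions of $(\mathsf E,\mathsf B)$. Thus for real $q$ this form is coercive on $H^1\times H^3$ modulo $L^2$. It has discrete eigenvalues that depend continuously on $q$.

*The endpoint $q=p-2=\mu_0$.* Here the form is nonnegative. It vanishes only when $\mathsf E$ is constant and $\mathsf B$ has degree at most two. In that case $b=\operatorname{tr}\mathsf B$ is the restriction of a quadratic form $\tilde b$, and $|\omega|^2$ divides $\tilde b\,\omega_1^2$. So $b$ is constant. Then $\omega\odot a$ is a constant matrix whose quadratic form vanishes on every hyperplane $\omega^\perp$, so $a=0$. The kernel is therefore one dimensional, and the second eigenvalue is positive.

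*The endpoint $q=p=\mu_2$.* Take $b=0$ and $a=M\omega$ with $M$ symmetric. Only the degrees $0$ and $2$ occur, and $\mathsf E_0=M/m$. The form is negative definite on this space, whose dimension is at least three. So the second eigenvalue is negative.

Consequently $\mathcal F_q$ has a null vector $(a,b)\neq0$ for some $q\in(p-2,p)$. It is smooth by elliptic regularity. If $K=0$, the same argument applies to the first eigenvalue of the form restricted to $b=0$.

*Return to the physical variables.* Put $s=q-p\in(-2,0)$. Define homogeneous distributions by
$$\widehat V=-i|\xi|^{-m-s-1}a(\xi/|\xi|),\qquad \widehat w=|\xi|^{-m-s}b(\xi/|\xi|).$$
The first is a principal value and the second is locally integrable. For a spherical harmonic $Y_k$ of degree $k$,
$$-\Delta(|\xi|^hY_k)=\big(\mu_k^2-(h+\mu_0)^2\big)|\xi|^{h-2}Y_k ,$$
and $h+\mu_0=-q$ when $h=-m-s$. Multiplication by $r^2$ transforms into $-\Delta$. The transforms of the two equations (1.1), restricted to $\xi\ne0$, are therefore exactly the Euler–Lagrange equations of $\mathcal F_q$.

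The two residuals are thus supported at $\xi=0$. The first is odd of degree $-m-s-1$, and the second is even of degree $-m-s-2$. A derivative of order $j$ of the Dirac mass has degree $-m-j$ and parity $(-1)^j$. Since $-2<s<0$, both residuals vanish.

The Fourier transform preserves the class of homogeneous distributions that are smooth away from the origin [H, Theorem 7.1.18]. So $(V,w)$ is a smooth solution of (1.1) for $y\neq0$, with $V$ odd of degree $s+1$ and $w$ of degree $s$. These degrees exceed $-m$, so the pair is not supported at the origin. No nonzero rigid pair has these degrees and parities. Hence $q$ is an index. ∎

### 3.3. Every singular mode bends

**Lemma 3.2.** Let $n=3$ and $K\ne0$. A solution (1.2) with $l=0$ and $0<\operatorname{Re}q<2$ has $D^2w\not\equiv0$.

*Proof.* Suppose $D^2w=0$. After subtracting a rigid pair, we have $w=0$ and $E=e(V)$. Extend $S=r^2\mathbb AE$ to $\mathbb R^2$ as a continuous field, homogeneous of degree $q$. By (1.1), $\operatorname{div}S=0$ and $K:S=0$.

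For $\xi\ne0$ the first equation gives $\widehat S=\phi\,\xi^\perp\otimes\xi^\perp$ with $\phi$ smooth. The second gives $\phi\,K\xi^\perp\cdot\xi^\perp=0$, so $\phi=0$. Thus $S$ is a nonzero polynomial. Hence $q=1$ and $S$ is linear.

Now $E=r^{-2}\mathbb A^{-1}S$ is harmonic, so $\Delta V$ is rigid. The Hessian of $V$ is a combination of first derivatives of $E$, and so has degree $-2$. Therefore $\Delta V=0$, and $V$ equals $b\log r$ plus an affine field for some constant vector $b$. This gives $S=\mathbb A(b\odot y)$. With $\mathbf e_1,\mathbf e_2$ the lateral unit vectors,
$$0=\bar b\cdot\operatorname{div}S=\sum_{k=1}^2\mathbb A(b\odot\mathbf e_k):\overline{b\odot\mathbf e_k}.$$
So $b=0$ and $S=0$, a contradiction. ∎

## 4. From the shell model to the gradient

For a solution $u$ in a neck, put
$$F_u(y,t)=\sqrt{\delta}\;e(u)(y,\bar f+t\delta),\qquad R_j=2^{-j},\qquad F_j=T_{R_j}F_u\in\mathcal H .$$
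Then $F_{j+1}=TF_j$ and $\|F_j\|=\|e(u)\|_{L^2(G(R_j))}$. Let $J$ be the largest integer with $R_J\ge\sqrt\varepsilon$, and let $J=\infty$ if $\varepsilon=0$.

### 4.1. The shell error on a dyadic neck

For the trace pair, (2.1) and (2.7) give
$$|F_u-F[V,w]|\le C\big(r^{1/2}+r^\gamma+\varepsilon/r^2\big)\,rN(y)\qquad(r\ge\sqrt\varepsilon). \tag{4.1}$$
By Fubini's theorem, $\|rN\|_{L^2(B_R)}\le C\|e(u)\|_{L^2(G(2R))}$ for $R\ge\sqrt\varepsilon$.

**Proposition 4.1 (Distance to the shell solutions).** There are $\alpha>0$ and $i_0$ such that, for $i_0\le j\le J$, every solution in $G(R_{j-1})$ satisfies
$$\operatorname{dist}(F_j,\mathcal S)\le C\eta_j\|F_{j-1}\|,\qquad \eta_j=2^{-\alpha j}+2^{-\alpha(J-j)} .$$

*Proof.* Normalize $\|F_{j-1}\|=1$, and work in the unscaled ball $B_R$, $R=R_j$. We may assume that $\eta=R+\sqrt\varepsilon/R$ is small. Put $s=R\sqrt\eta$, so that $\varepsilon/s^2\le\eta$. Take $\alpha=\min\{\frac12,\gamma,\frac{\alpha_0}2\}$.

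Let $Y=(V,w)^s$ be the modification of the trace pair from Lemma 2.3. By (2.8) and (4.1), both $F_u$ and $F[Y]$ have norm at most $C(s/R)^{\alpha_0}$ over $B_{2s}$. Using (4.1) outside $B_{2s}$, we obtain
$$\|F_u-F[Y]\|_{L^2(B_R\times(-\frac12,\frac12))}\le C\eta^\alpha. \tag{4.2}$$

Let $\psi$ be a test pair in $B_R$ of unit shell energy. The field $U[\psi^s]$ is rigid near the axis and vanishes near $r=R$, so
$$\int_{G(R)}\mathbb Ce(u):e(U[\psi^s])=0 .$$
Write this integral in the variables $(y,t)$. The integrand is supported in $r\ge s$, where (2.1) allows us to replace $\delta$ by $r^2$ and $\bar f$ by $f_0$ in the test strain. The error is $O(\eta^\alpha)$. By (4.2) we may then replace $F_u$ by $F[Y]$. Thus the shell energy pairing of $Y$ with $\psi^s$ is $O(\eta^\alpha)$.

Its pairing with $\psi-\psi^s$ is also $O(\eta^\alpha)$, since that pair is supported in $B_{2s}$. So the energy projection of $Y$ onto the closure of the test pairs has norm at most $C\eta^\alpha$. Subtracting it from $Y$ leaves a solution of (1.1). Together with (4.2) this proves the claim. ∎

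### 4.2. Summation over the scales

Let $g_j$ be the orthogonal projection of $F_j$ onto $\mathcal S$, and put $\zeta_j=g_{j+1}-Tg_j$. Then $\zeta_j$ is the projection of $T(F_j-g_j)$. For $i_0\le i\le j\le J$,
$$\|F_j-g_j\|+\|\zeta_j\|\le C\eta_j\|F_{j-1}\|,\qquad g_j=T^{j-i}g_i+\sum_{k=i}^{j-1}T^{j-1-k}\zeta_k. \tag{4.3}$$

**Lemma 4.2 (Energy decay at the leading rate).** With $C$ independent of $i$, $j$ and $\varepsilon$,
$$\|F_j\|\le C\lambda^{j-i}(j-i+2)^\ell\,\|F_{i-1}\|\qquad(i_0\le i\le j\le J). \tag{4.4}$$

*Proof.* Let $x_j$ be the ratio of $\|F_j\|$ to $\lambda^{j-i}(j-i+2)^\ell\|F_{i-1}\|$. By (3.1) and (4.3),
$$x_j\le C+C\sum_{k=i}^j\eta_k\left(\frac{(j-k+1)(k-i+1)}{j-i+2}\right)^{\ell}x_{k-1}.$$
The fraction is at most $\min\{k-i+1,\,J-k+1\}$. The sum of $\eta_k\min\{k-i+1,\,J-k+1\}^\ell$ over $i\le k\le J$ is bounded independently of $i$ and $J$. The discrete Gronwall inequality bounds $x_j$. ∎

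*Proof of Theorem 1.1(i).* A lift of $\varphi$ supported near $\partial\Omega$ gives $\|e(u_\varepsilon)\|_2\le C\|\varphi\|$. Outside any fixed neck the domains are uniformly regular. There Korn's inequality and Schauder estimates bound $u_\varepsilon$ and $\nabla u_\varepsilon$ by $C\|\varphi\|$.

Take $\|\varphi\|=1$. Since $G[B_{\kappa d}(y)]$ has volume comparable to $d^{2p}$, (4.4) gives
$$N(y)\le Cd^{-p}\|e(u_\varepsilon)\|_{L^2(G(2d))}\le Cd^{-2\beta}|\log d|^\ell .$$
The strain bound follows from (2.7). On the surface $z=f_0$, (2.2) gives $|\nabla^2u_\varepsilon|\le Cd^{-2\beta-2}|\log d|^\ell$. Integrate radially along this surface from $r=r_0$, and use (2.2) across each section. This gives the gradient bound. A second integration gives the displacement bound, because $\beta>0$. ∎

## 5. Exterior loads attaining the shell rate

### 5.1. The leading coefficient at contact

For a solution $u$ in a neck with $\varepsilon=0$, define
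$$\mathfrak a(u)=\lim_{j\to\infty}(\lambda\Theta)^{-j}\mathcal Rg_j\in\operatorname{ran}\mathcal R .$$
By (3.1), the increments of this sequence are $(\lambda\Theta)^{-j-1}\mathcal R\zeta_j$. By (4.3) and (4.4) the limit exists, and
$$\|\mathfrak a(u)-(\lambda\Theta)^{-i}\mathcal Rg_i\|\le C\lambda^{-i}2^{-\alpha i}\|F_{i-1}\|. \tag{5.1}$$
Let $u_0$ minimize the energy on $M_0$ with outer trace $\varphi$, and put $\mathfrak a(\varphi)=\mathfrak a(u_0)$. This is a bounded linear map.

**Lemma 5.1 (Realization of a leading mode).** There is a polynomial $\varphi$ with $\mathfrak a(\varphi)\ne0$.

*Proof.* *A local solution.* Choose $Y=F[V_0,w_0]\in T\mathcal S$ with $\mathcal RY\ne0$. The pair $(V_0,w_0)$ is then defined on $B_2\setminus\{0\}$. For $R=R_{i-1}$, let $u^R$ minimize the energy in $G_0(R)$ with the lateral values of
$$U\big[R^{1-p}V_0(\cdot/R),\ R^{-p}w_0(\cdot/R)\big].$$
This competitor gives $\|F_{i-1}\|\le C$. We claim that $F_{i-1}\rightharpoonup Y$ as $i\to\infty$.

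Consider $R^p\big((u^R)'/R,\ u^R_z\big)$ in the variables $(y/R,z/R^2)$, extended by $U[V_0,w_0]$ for $1<r<2$. The stretched necks converge to the model neck. By Korn's inequality the stretched fields are bounded in $H^1$ away from the axis, and their transverse strains are $O(R)$. Any weak limit is therefore a field $U[V_1,w_1]$ of finite energy, with $(V_1,w_1)=(V_0,w_0)$ for $r>1$. The corresponding weak limit $F$ of $F_{i-1}$ has the same lateral block as $F[V_1,w_1]$.

Test the equation for $u^R$ with $\psi(y/R,z/R^2)$, where $\psi$ is smooth and laterally supported in $0<r<1$. The terms containing $\partial_z\psi$ dominate by a factor $1/R$, and $\partial_z\psi$ is arbitrary. Hence $(\mathbb CF)\mathbf e=0$, that is, $F=F[V_1,w_1]$. Testing with Kirchhoff–Love fields shows that $(V_1,w_1)$ solves (1.1) for $0<r<1$. By Lemma 2.3, its difference from $(V_0,w_0)$ lies in the closure of the test pairs. That difference is also a solution, so it has zero energy. This proves the claim.

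Since $\mathcal R$ has finite rank, (5.1) gives $(\lambda\Theta)^i\mathfrak a(u^R)\to\mathcal RTY\ne0$. Fix $R$ with $\mathfrak a(u^R)\ne0$.

*A global solution.* We use the duality argument for Runge approximation [L]. Choose a scalar component $\mathfrak l$ of $\mathfrak a$ with $\mathfrak l(u^R)\neq0$. By (5.1) and the Hahn–Banach theorem, there is $\Sigma\in L^2(G_0(R/2))$ such that $\mathfrak l(u)=\int\Sigma:e(u)$ for all solutions in $G_0(R/2)$. Let $Z$ be the finite-energy field on $M_0$ with zero outer trace such that
$$\int_{M_0}\mathbb Ce(Z):e(\psi)=\int_{G_0(R/2)}\Sigma:e(\psi) \tag{5.2}$$
for all finite-energy $\psi$ with zero outer trace.

Suppose $\mathfrak a(\varphi)=0$ for every polynomial. Let $\widehat\varphi$ be a lift supported near $\partial\Omega$. Test the equation for $u_0$ with $Z$, and (5.2) with $u_0-\widehat\varphi$. This gives $\int\mathbb Ce(Z):e(\widehat\varphi)=-\mathfrak l(u_0)=0$. By density, $Z$ has zero traction on $\partial\Omega$.

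The extension of $Z$ by zero then solves the elasticity system across $\partial\Omega$. Solutions are analytic, and $M_0\setminus\overline{G_0(R/2)}$ is connected, so $Z$ vanishes on that set. In (5.2), take for $\psi$ a cutoff of $u^R$ that equals $u^R$ on $G_0(R/2)$. We obtain
$$\mathfrak l(u^R)=\int\mathbb Ce(Z):e(u^R)=0,$$
since $Z$ is now an admissible test field for $u^R$. This is a contradiction. ∎

### 5.2. Propagation to the gap scale

**Proposition 5.2 (The profile above the gap scale).** Fix $\varphi$ and $k\ge0$, and put $j=J-k$. The fields $F_j$ of $u_\varepsilon$ satisfy
$$\limsup_{\varepsilon\to0}\big\|\lambda^{-j}j^{-\ell}F_j-\Theta^j\mathfrak a(\varphi)\big\|\le C2^{-\alpha k}\|\varphi\|. \tag{5.3}$$

*Proof.* Take $\|\varphi\|=1$. Away from the origin, any weak limit of $u_\varepsilon$ is a finite-energy solution with outer trace $\varphi$. By Lemma 2.3 it equals $u_0$. Hence, for fixed $i$, $\mathcal Rg_i$ converges to its value $\mathcal Rg_i^0$ at contact.

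By (4.4), $\|F_l\|\le C\lambda^ll^\ell$ for $i_0\le l\le J$. After division by $\lambda^jj^\ell$, the sum in (4.3) and the error $F_j-g_j$ are together at most
$$C\sum_{l=i}^j\eta_l\min\{l,\,j-l+1\}^\ell\le C\big(i^\ell2^{-\alpha i}+2^{-\alpha k}\big).$$
By (3.1), as $\varepsilon\to0$,
$$\lambda^{-j}j^{-\ell}T^{j-i}g_i=\Theta^j(\lambda\Theta)^{-i}\mathcal Rg_i^0+o(1).$$
Take the upper limit in $\varepsilon$, and then let $i\to\infty$. ∎

*Proof of Theorem 1.1(ii) and (iii).* If $\mathfrak a(\varphi)\neq0$, the norms of $\Theta^j\mathfrak a(\varphi)$ have a positive lower bound. Fix $k$ large. Then (5.3) gives
$$\|e(u_\varepsilon)\|_{L^2(G(R_j))}\ge cR_j^{q_*}j^\ell$$
for every small gap. The radius $R_j$ is comparable to $\sqrt\varepsilon$, and $|G(R_j)|\le CR_j^{2p}$. This proves (ii).

Now let $n=3$ and $K\ne0$. Modes of different degrees are linearly independent. By Lemma 3.2, the map $Y=F[V_Y,w_Y]\mapsto D^2w_Y$ is therefore injective on $\operatorname{ran}\mathcal R$. Since this space is finite dimensional, there are finitely many smooth tensors $\Xi_l$, compactly supported in $B_1\setminus\{0\}$, with
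$$\sum_l\Big|\int D^2w_Y:\Xi_l\Big|\ge c\|Y\|\qquad(Y\in\operatorname{ran}\mathcal R).$$

Let $(V,w)$ be the trace pair of $u_\varepsilon$, and put $\tilde w(y)=\lambda^{-j}j^{-\ell}R_j^p\,w(R_jy)$. The first $t$-moment of the lateral block of $F[V,w]$ is $-r^3D^2w/12$. Take $Y=\Theta^j\mathfrak a(\varphi)$. By (4.1) and (5.3), on the supports of the $\Xi_l$,
$$\|D^2\tilde w-D^2w_Y\|_{L^2}\le C2^{-\alpha k}+o(1).$$
For large fixed $k$, it follows that $\sum_l|\int D^2\tilde w:\Xi_l|\ge c$. Integrating by parts once and twice gives $\sup_{B_1}|\nabla\tilde w|\ge c$ and $\sup_{B_1}|\tilde w|\ge c$. Since $w=u_{\varepsilon,z}(y,f_0(y))$, these are the two bounds in (iii). ∎

## 6. Angular competition at umbilic contact

*Proof of Theorem 1.2.* Up to a positive factor, $\mathbb AE=(1-\nu)E+\nu(\operatorname{tr}E)I$. The system (1.1) separates into angular orders $\pm j$, $j\ge0$, and is an Euler system in each order. Substitute
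$$V=r^{q-1}e^{ij\vartheta}(v_1e_r+iv_2e_\vartheta),\qquad w=v_3r^{q-2}e^{ij\vartheta}.$$
With $X=q^2$, $g=(1-\nu)/2$ and $h=(1+\nu)/2$, the matrix acting on $(v_1,v_2,v_3)$ is
$$\begin{pmatrix}X-g(j^2+4)&j(4g-hq)&-2h\tau q\\ j(4g+hq)&g(X-4)-j^2&-2h\tau j\\ -2h\tau q&2h\tau j&\frac1{12}B_j+4h\tau^2\end{pmatrix}.$$
Its determinant is $\frac g{12}\Delta_j(X)$, where
$$\begin{aligned}\Delta_j&=P_jB_j+\chi\,C_j,\qquad \chi=12(1-\nu^2)\tau^2,\\ P_j&=X^2-(2j^2+6-2\nu)X+j^4+(6\nu-2)j^2+8-8\nu,\\ B_j&=X^2-(2j^2+14-6\nu)X+j^4+(22-30\nu)j^2+40-24\nu,\\ C_j&=\big((j-2)^2-X\big)\big((j+2)^2-X\big).\end{aligned}$$
The power-logarithmic solutions with exponent $q$ form a space whose dimension is the multiplicity of $q$ as a root. In particular, a simple root carries no logarithm. By Proposition 3.1 we need only consider $0<\operatorname{Re}q<2$, where $\operatorname{Re}X<4$.

*Orders zero and one.* We have
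$$\Delta_0=(X-4)^2\big[(X-2+2\nu)(X-10+6\nu)+\chi\big],$$
$$\Delta_1=(X-1)(X-9)\big[(X-7+2\nu)(X-7+6\nu)+\chi\big].$$
The roots of the first bracket are $6-4\nu\pm\sqrt{(4-2\nu)^2-\chi}$. At $|\tau|=1$ the smaller one equals $4$. So this bracket has a root with $\operatorname{Re}X<4$ exactly when $|\tau|<1$, namely the simple root $q_0^2$.

The roots of the second bracket have real part between $7-2\nu$ and $7-6\nu$, and so greater than $4$. The root $q=1$ of $\Delta_1$ is simple and gives a translation, which has no strain.

*Orders $j\ge2$ have no nonreal roots in the strip.* Write $P_j=(X_j^--X)(X_j^+-X)$ and $B_j=(S_j-X)^2-D_j$, where
$$X_j^\pm=j^2+3-\nu\pm\sqrt{8(1-\nu)j^2+(1+\nu)^2},$$
$$S_j=j^2+7-3\nu,\qquad D_j=8(3\nu-1)j^2+9(1-\nu)^2 .$$
Direct comparison gives
$$(j-2)^2<X_j^-,\qquad S_j<X_j^+<(j+2)^2,\qquad D_j\le4j^2+\tfrac94<(j^2+\tfrac32)^2\le(S_j-4)^2 .$$

Let $q=a+ib$ with $0<a<2$ and $b>0$. Write $S_j-X=y_1-iy_2$, where $y_1=S_j-a^2+b^2$ and $y_2=2ab$. Then $3y_1^2-y_2^2\ge3(S_j-4)^2>D_j$. Hence
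$$\operatorname{Im}B_j=-2y_1y_2<0,\qquad \operatorname{Im}\big((S_j-X)B_j\big)=-y_2(3y_1^2-y_2^2-D_j)<0 .$$
For real $s$, the function $\phi(s)=\arg(s-X)\in(-\pi,0)$ is increasing. The two inequalities say that $\arg B_j<0$ and $\phi(S_j)+\arg B_j>-\pi$. An argument of $P_jB_j/C_j$ is
$$\big[\phi(X_j^-)-\phi((j-2)^2)\big]+\big[\phi(X_j^+)-\phi((j+2)^2)+\arg B_j\big].$$
The first bracket lies in $(0,\pi)$ and the second in $(-\pi,0)$. So the nonzero number $P_jB_j/C_j$ is not negative real, and $\Delta_j\ne0$. The case $b<0$ follows by conjugation.

*Real roots for $j\ge2$.* On $0<X<4$, the polynomial $B_j$ is positive and decreasing. For $j\ge4$, both $P_j$ and $C_j$ are positive there, so there is no root.

For $j=2$ we have $X_2^-<5/2$, since $P_2(5/2)=21\nu-\frac{51}4<0$. On $(0,X_2^-]$ the derivative of $\Delta_2$ is negative, with $\Delta_2(0)>0\ge\Delta_2(X_2^-)$. On $(X_2^-,4)$ we have $\Delta_2<0$. Thus there is exactly one root $q_2^2$. It is simple and decreases strictly with $|\tau|$.

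For $0<X\le q_2^2$,
$$P_3-P_2=55+30\nu-10X>0,\qquad B_3-B_2=175-150\nu-10X>0,\qquad C_3-C_2=25-10X>0 .$$
Hence $\Delta_3>\Delta_2\ge0$ on this interval.

Rigid pairs do not occur in order two, and in order zero they have $q=2$. So $q_2$, and $q_0$ when $|\tau|<1$, are indices. This proves $q_*=\min\{q_0,q_2\}$ and $\ell=0$.

Finally, $q_0-q_2$ increases strictly for $0\le|\tau|\le1$ and is positive for $|\tau|\ge1$. At $\tau=0$,
$$q_0^2-q_2^2=\sqrt{\nu^2-30\nu+33}-5-\nu,$$
which has the sign of $1-5\nu$. This gives the stated choice of mode. ∎

## 7. Rotation in a reflected neck

*Proof of Theorem 1.3.* In the neck, split $u_\varepsilon=u^++u^-$ into its even and odd parts under reflection. Both are solutions there. The space $\mathcal S$ splits orthogonally into the even fields $F[V,0]$ and the odd fields $F[0,w]$, and $T$ preserves both subspaces. The arguments of Sections 4 and 5 therefore apply to each parity with its own exponents. Proposition 3.1 gives $\beta_+>0$. Take $\|\varphi\|=1$.

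*The odd part.* If $\beta_-+\frac12\ge\beta_+$, the proof of Theorem 1.1(i) bounds $|\nabla u^-|$ by a constant times the second term of $\Gamma(H)$. Otherwise, the spectral radius of $T$ on the odd fields is less than $\lambda_1=2^{2\beta_+-p-1}$. The proof of Lemma 4.2 uses only a bound for $\|T^k\|$, so it applies with $(\lambda_1,0)$ in place of $(\lambda,\ell)$. It gives $|e(u^-)|\le CH^{1/2-\beta_+}$, and integration gives $|\nabla u^-|\le CH^{-\beta_+}$.

*The even part.* Here $N\le Cd^{-2\beta_+}|\log d|^{\ell_+}$. On $z=0$, the skew part of $\nabla u^+$ reduces to the lateral rotation $W$. By (2.6) and interior estimates, $e'(u^+)(\cdot,0)$ has mean square oscillation at most $C(\rho/d)N^2$ on $B_{\rho/2}(y_0)$, for $C\delta\le\rho\le\kappa d$. Korn's inequality on this ball gives the same bound for $W$.

Sum over dyadic $\rho$, and use (2.2) at the smallest scale. Then $W(y_0)$ is within $CN$ of its mean over $B_{\kappa d/2}(y_0)$. Join this ball to $r=r_0$ by a chain of overlapping balls of the same kind, with boundedly many at each dyadic scale. Since $\beta_+>0$, the increments of the means sum to at most $Cd^{-2\beta_+}|\log d|^{\ell_+}$. Estimate (2.2) extends this bound for $\nabla u^+$ to the whole section.

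*The lower bound.* The proof of Lemma 5.1 shows that the leading coefficient of each parity occurring in $\Gamma$ is nonzero for some polynomial. A vector space is not a union of two proper subspaces, so one polynomial serves for both. The proof of Theorem 1.1(ii) gives the first term of $\Gamma(\varepsilon)$ as a lower bound for $\sup|e(u^+)|$. Every nonzero odd mode has $D^2w\ne0$, so the proof of Theorem 1.1(iii) gives the second term as a lower bound for $\sup|\nabla u^-|$. On a symmetric neck both suprema are at most $\sup|\nabla u_\varepsilon|$. ∎

## References

[ADN] S. Agmon, A. Douglis and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, *Comm. Pure Appl. Math.* 17 (1964), 35–92.

[CM] P. G. Ciarlet and B. Miara, Justification of the two-dimensional equations of a linearly elastic shallow shell, *Comm. Pure Appl. Math.* 45 (1992), 327–360.

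[CNST] G. Cardone, S. A. Nazarov, J. Sokołowski and J. Taskinen, Asymptotics of Neumann harmonics when a cavity is close to the exterior boundary of the domain, *C. R. Mécanique* 335 (2007), 763–767.

[DLY1] H. Dong, Y. Y. Li and Z. Yang, Optimal gradient estimates of solutions to the insulated conductivity problem in dimension greater than two, arXiv:2110.11313.

[DLY2] H. Dong, Y. Y. Li and Z. Yang, Gradient estimates for the insulated conductivity problem: the non-umbilical case, arXiv:2203.10081.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[KMR] V. A. Kozlov, V. G. Maz'ya and J. Rossmann, *Spectral Problems Associated with Corner Singularities of Solutions to Elliptic Equations*, Amer. Math. Soc., 2001.

[L] P. D. Lax, A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations, *Comm. Pure Appl. Math.* 9 (1956), 747–766.

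[LY] Y. Y. Li and Z. Yang, Gradient estimates of solutions to the insulated conductivity problem in dimension greater than two, arXiv:2012.14056.

[LZ] H. Li and J. Zhang, Gradient concentration in elasticity with nearly touching cavities or inclusions of finite stiffness, arXiv:2611.38661.

[LZh] H. Li and Y. Zhao, Optimal gradient estimates for the insulated conductivity problem with general convex inclusions case, arXiv:2404.17201.

[N] J. A. Nitsche, On Korn's second inequality, *RAIRO Anal. Numér.* 15 (1981), 237–248.

[W] K.-O. Widman, Hölder continuity of solutions of elliptic systems, *Manuscripta Math.* 5 (1971), 299–308.
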